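\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbf{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\up}[1]{\lceil #1\rceil_m}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Oscillation stability of the Urysohn sphere: An elementary approach.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lopez-Abad and Nguyen Van Th\'e showed that oscillation stability of the Urysohn sphere is equivalent to three partition properties of countable metric spaces. We prove their theorem by establishing all four properties outright. The argument consists of two short inductions on finite words and uses no Ramsey theorem.
\end{abstract}

\maketitle

\section{Introduction.}

This note gives an elementary proof that the Urysohn sphere and its countable approximations have the partition properties considered in \cite{LN}. Their study was prompted by the distortion problem for $\ell_2$, which can be phrased as follows. For a subset $Y$ of a metric space $X$ and $\vep\geqslant0$, let
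\[(Y)_\vep=\{x\in X:\exists y\in Y\ \ d(x,y)\leqslant\vep\}.\]
Say that $X$ is \emph{$\vep$-indivisible} if every coloring $\chi:X\to k=\{0,\dots,k-1\}$, with $k$ finite, has a color $c$ such that $(\chi^{-1}\{c\})_\vep$ contains an isometric copy of $X$. If this holds for $\vep=0$, the space is \emph{indivisible}. If it holds for all $\vep>0$, the space is \emph{approximately indivisible}, or \emph{oscillation stable}. Odell and Schlumprecht \cite{OS} solved the distortion problem by showing that the unit sphere of $\ell_2$ is not oscillation stable.

The same question arose from \cite{KPT} for the \emph{Urysohn sphere} $\s$, the complete separable ultrahomogeneous space of diameter $1$ that is universal for separable metric spaces of diameter at most $1$. This space has natural countable relatives. For an integer $m\geqslant1$, put $[0,1]_m=\{0,1/m,\dots,1\}$. We write $\s_\Q$ and $\s_m$ for the countable ultrahomogeneous spaces with distances in $\Q\cap[0,1]$ and in $[0,1]_m$, respectively, that are universal for countable metric spaces with such distances. All we need to know about these spaces is their universality and the standard fact that $\s$ is the completion of $\s_\Q$ (see \cite{N}).

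Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} proved that $\s_\Q$ is not indivisible. Nevertheless, the countable spaces do capture the problem:

\begin{thm*}[Lopez-Abad--Nguyen Van Th\'e {\cite[Theorems 3 and 4]{LN}}]
These four statements are equivalent:
\begin{enumerate}
\item $\s$ is oscillation stable.
\item $\s_\Q$ is approximately indivisible.
\item $\s_m$ is $1/m$-indivisible for all $m\geqslant1$.
\item $\s_m$ is indivisible for all $m\geqslant1$.
\end{enumerate}
\end{thm*}

The proof in \cite{LN} is a cycle of four implications. The longest, from (iv) to (i), requires a metric on an auxiliary labelled graph and a case analysis of its cycles. Nguyen Van Th\'e and Sauer \cite{NS} then proved (iv) by a nested induction on Kat\v{e}tov maps and copies of $\s_m$. More recently, Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK} gave a shorter proof of (i), based on the dual Ramsey theorem of Carlson and Simpson \cite{CS}.

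It turns out to be easier to prove the four statements than to go around the cycle. Using none of the results just mentioned, we show:

\begin{thm}\label{thm:main}
Statements \textup{(i)--(iv)} are all true. In particular, they are equivalent.
\end{thm}

Three ideas in the proof come from earlier work, and we reprove what we need of each. The distance between words in Section \ref{sub:words} is that of \cite[Section 4]{BRHK}, rewritten as a min-max formula; the use of words to code metric spaces goes back to \cite{Hu}. The sets $G_r(c)$ and Lemma \ref{lem:color} adapt to words the notion of largeness and the dichotomy of \cite[Section 3.2]{NS}. The rounding in Section \ref{sub:round} is the device of \cite[Section 2.4]{LN}. The new step is Lemma \ref{lem:block}: once an error of $1/m$ is allowed, finitely many large words can be extended one at a time, while the others wait one level higher. This takes the place of both the Carlson--Simpson theorem in \cite{BRHK} and the main induction in \cite{NS}.

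Section \ref{sec:disc} proves (ii), and Section \ref{sec:cons} deduces the other three statements. Section \ref{sec:rem} contains remarks that are not needed for the proof.

\section{Discretization.}\label{sec:disc}

A \emph{letter} is an element of $\Q\cap[0,1]$, and a \emph{word} is a finite, possibly empty, sequence $u=(u(i))_{i<|u|}$ of letters. Concatenation is written $uv$. For a letter $a$, the word $u\vee a$ is obtained from $u$ by replacing each $u(i)$ with $\max\{u(i),a\}$. The notation $\|u-v\|\leqslant\vep$ means that $|u|=|v|$ and $|u(i)-v(i)|\leqslant\vep$ for all $i<|u|$. Let $W$ be the set of words in which the letter $0$ occurs.

The combinatorial content of Theorem \ref{thm:main} is the following statement, which we first apply and then prove in Section \ref{sub:proof}.

\begin{prop}\label{prop:words}
Let $m\geqslant1$, and let $\chi:W\to k$ satisfy $\chi(us)=\chi(u)$ for every $u\in W$ and every word $s$. Then there are a color $c$ and words $b_0,b_1,\dots$, each ending with $0$, with the following property. For all $n$ and all letters $a_0,\dots,a_n$ with $a_n=0$, some $w\in W$ of color $c$ satisfies
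\begin{equation}\label{eq:close}
\|w-(b_0\vee a_0)\cdots(b_n\vee a_n)\|\leqslant 1/m.
\end{equation}
\end{prop}

\subsection{A distance between words.}\label{sub:words}

For $u,v\in W$, define
\[\delta(u,v)=\min_{n<\min\{|u|,|v|\}}\ \max\Big\{u(n)+v(n),\ \max_{i\leqslant n}|u(i)-v(i)|\Big\}.\]

\begin{lemma}\label{lem:metric}
The map $\delta$ is a pseudometric on $W$ with values in $\Q\cap[0,1]$. Moreover, for $u,v\in W$:
\begin{itemize}
\item[(a)] $\delta(u,us)=0$ for every word $s$, and $\|u-v\|\leqslant\vep$ implies $\delta(u,v)\leqslant\vep$.
\item[(b)] If $|u(i)-v(i)|\leqslant r\leqslant u(i)+v(i)$ for all $i<\min\{|u|,|v|\}$, then $\delta(u,v)=r$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $\delta$ is symmetric and takes nonnegative rational values. Suppose that $|u|\leqslant|v|$, and take $n$ with $u(n)=0$. Then $u(n)+v(n)=|u(n)-v(n)|$, so
\[\delta(u,v)\leqslant\max_{i<|u|}|u(i)-v(i)|.\]
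This gives $\delta\leqslant1$, statement (a), and the inequality $\delta(u,v)\leqslant r$ in (b). The reverse inequality in (b) is immediate from the definition.

For the triangle inequality, let $r=\delta(u,v)$ and $r'=\delta(v,w)$ be attained at $n$ and $n'$. By symmetry, assume $n\leqslant n'$. For $i\leqslant n$ we have $|u(i)-v(i)|\leqslant r$ and $|v(i)-w(i)|\leqslant r'$, hence $|u(i)-w(i)|\leqslant r+r'$. Also $u(n)+w(n)\leqslant u(n)+v(n)+r'\leqslant r+r'$. Thus $\delta(u,w)\leqslant r+r'$.
\end{proof}

\subsection{From words to approximate indivisibility of $\s_\Q$.}\label{sub:SQ}

We deduce (ii) from Proposition \ref{prop:words}. The metric quotient of $(W,\delta)$ is countable and has distances in $\Q\cap[0,1]$, so there is a distance-preserving map $e:W\to\s_\Q$. Let $\chi:\s_\Q\to k$ and $m\geqslant1$. By Lemma \ref{lem:metric}(a), $e(us)=e(u)$ for $u\in W$, so Proposition \ref{prop:words} applies to $\chi\circ e$ and yields $c$ and $b_0,b_1,\dots$. Enumerate $\s_\Q$ as $y_0,y_1,\dots$ and put
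\[z_n=\big(b_0\vee d(y_n,y_0)\big)\big(b_1\vee d(y_n,y_1)\big)\cdots\big(b_n\vee d(y_n,y_n)\big).\]
This word ends with $0$, so it belongs to $W$.

Let $p<n$. At any common position, the letters of $z_p$ and $z_n$ have the form
\[\max\{\beta,d(y_p,y_j)\}\quad\text{and}\quad\max\{\beta,d(y_n,y_j)\},\]
with the same $\beta$ and the same $j$. By the triangle inequality, they differ by at most $d(y_p,y_n)$ and their sum is at least $d(y_p,y_n)$. Lemma \ref{lem:metric}(b) gives $\delta(z_p,z_n)=d(y_p,y_n)$. So the points $e(z_n)$ form an isometric copy of $\s_\Q$. By \eqref{eq:close} and Lemma \ref{lem:metric}(a), each of them is within $1/m$ of a point $e(w)$ of color $c$. As $m$ was arbitrary, (ii) follows. \qed

\subsection{Proof of Proposition \ref{prop:words}.}\label{sub:proof}

Write $h=1/m$ and $\up{x}=\lceil mx\rceil/m$. For $r\in[0,1]_m$, let $L_r$ be the set of words all of whose letters lie in $[0,1]_m\cap[r,1]$; it contains the empty word. For each color $c$, define sets $G_r(c)\subset L_0$ by recursion on $r\in[0,1]_m$:
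\begin{align*}
G_0(c)&=\{u\in L_0\cap W:\chi(u)=c\},\\
G_{r+h}(c)&=\{u\in L_0:\forall s\in L_{r+h}\ \ \exists t\in L_r\ \ ust\in G_r(c)\}.
\end{align*}
They have three properties:
\begin{itemize}
\item[(A)] If $u\in G_r(c)$ and $s\in L_r$, then $us\in G_r(c)$.
\item[(B)] $G_r(c)\subset G_{r+h}(c)$.
\item[(C)] If $u\in G_{r+h}(c)$, then $ut\in G_r(c)$ for some $t\in L_r$.
\end{itemize}
Indeed, (A) holds for $r=0$ by the hypothesis on $\chi$, and for $r>0$ because $L_r$ is closed under concatenation. For (B), use (A) and take $t$ empty in the definition. For (C), take $s$ empty.

The first lemma selects the color.

\begin{lemma}\label{lem:color}
For every $r\in[0,1]_m$ and $u\in L_0$, there are $s\in L_r$ and $c<k$ such that $us\in G_r(c)$.
\end{lemma}

\begin{proof}
For $r=0$, let $s$ be the one-letter word $0$. Assume the lemma for some $r<1$. For $w\in L_0$, the set
\[C(w)=\{c<k:\exists t\in L_r\ \ wt\in G_r(c)\}\]
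is then nonempty, and $C(ws)\subset C(w)$ for all $s\in L_r$. Given $u$, choose $s\in L_{r+h}$ for which $C(us)$ has the fewest elements, and pick $c\in C(us)$. By minimality, $c\in C(uss')$ for every $s'\in L_{r+h}$. This says exactly that $us\in G_{r+h}(c)$.
\end{proof}

Applying Lemma \ref{lem:color} to $r=1$ and the empty word, we fix a color $c$ and a word $s_0\in L_1\cap G_1(c)$. From now on, $G_r$ stands for $G_r(c)$. The second lemma produces the words $b_n$.

\begin{lemma}\label{lem:block}
Let $r\in[0,1]_m$ and let $F\subset G_r$ be finite. There is $b\in L_0$, ending with $0$, such that for every $u\in F$ and every letter $a$, some word $v$ satisfies
\[\|v-(b\vee a)\|\leqslant h\quad\text{and}\quad uv\in G_{\up{a}}.\]
\end{lemma}

\begin{proof}
If $\up{a}\geqslant r$, then $v=b\vee\up{a}$ works for any $b\in L_0$, by (B) and (A). In particular, the lemma holds for $r=0$, with $b$ the one-letter word $0$.

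Assume it for some $r<1$, and let $F=\{u_1,\dots,u_p\}\subset G_{r+h}$. By the first observation, only letters $a\leqslant r$ need to be considered. Using (A) and then (C), choose $t_1,\dots,t_p\in L_r$ successively so that
\[u_i\,\big((t_1\cdots t_{i-1})\vee(r+h)\big)\,t_i\in G_r.\]
Set
\[t=t_1\cdots t_p\quad\text{and}\quad v_i=\big((t_1\cdots t_{i-1})\vee(r+h)\big)\,t_i\cdots t_p.\]
Then $u_iv_i\in G_r$ by (A), and $\|v_i-t\|\leqslant h$ because all letters of $t$ are at least $r$. Let $b'$ be given by the induction hypothesis for the set $\{u_1v_1,\dots,u_pv_p\}$, and put $b=tb'$.

For $a\leqslant r$ we have $b\vee a=t(b'\vee a)$. For each $i$, there is $v'$ with $\|v'-(b'\vee a)\|\leqslant h$ and $u_iv_iv'\in G_{\up{a}}$. So $v=v_iv'$ works for $u_i$ and $a$.
\end{proof}

We now choose $b_0,b_1,\dots$, each ending with $0$, so that for all $n$ and all letters $a_0,\dots,a_n$, some $w\in G_{\up{a_n}}$ satisfies \eqref{eq:close}. To start, let $b$ be given by Lemma \ref{lem:block} for $r=1$ and $F=\{s_0\}$, and put $b_0=s_0b$. This works because $s_0\vee a=s_0$ for every letter $a$.

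Given $b_0,\dots,b_n$, let $b_{n+1}$ be given by Lemma \ref{lem:block} for $r=1$ and the finite set $F$ of all words in $G_1$ of length $|b_0\cdots b_n|$. The word $w$ obtained for $a_0,\dots,a_n$ belongs to $F$ by (B), so the lemma extends it to a word $wv$ as required for $a_0,\dots,a_{n+1}$.

Finally, when $a_n=0$, the word $w$ lies in $G_0$. It is therefore an element of $W$ of color $c$. \qed

\section{Consequences.}\label{sec:cons}

\subsection{From approximate indivisibility of $\s_\Q$ to oscillation stability of $\s$.}\label{sub:closure}

Let $\chi:\s\to k$ and $\vep>0$. By (ii), applied to the restriction of $\chi$ to $\s_\Q\subset\s$, some set $(\chi^{-1}\{c\})_{\vep/2}$ contains a copy of $\s_\Q$. The closure of this copy in $\s$ is its completion, hence a copy of $\s$, and it lies in $(\chi^{-1}\{c\})_\vep$. This proves (i). \qed

\subsection{From approximate indivisibility of $\s_\Q$ to indivisibility of $\s_m$.}\label{sub:round}

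Fix $m\geqslant1$ and put $\varphi(x)=\up{mx/(m+1)}$ for $x\geqslant0$. This function is nondecreasing and subadditive, vanishes only at $0$, and maps $[0,1]$ into $[0,1]_m$. So $\varphi\circ d$ is a metric on $\s_\Q$ with values in $[0,1]_m$, and there is $\pi:\s_\Q\to\s_m$ with
\[d(\pi(x),\pi(y))=\varphi(d(x,y))\quad\text{for all }x,y\in\s_\Q.\]
Moreover, for $l\in\{1,\dots,m\}$,
\begin{equation}\label{eq:round}
|x-l/m|<1/m^2\quad\text{implies}\quad\varphi(x)=l/m,
\end{equation}
since then $(l-1)(m+1)\leqslant lm-1<m^2x<lm+1\leqslant l(m+1)$.

Let $\chi:\s_m\to k$, and apply (ii) to $\chi\circ\pi$ with $\vep=1/(3m^2)$. As $\s_m$ embeds into $\s_\Q$, we obtain a color $c$ and a copy $X\subset\s_\Q$ of $\s_m$ such that each $x\in X$ is within $\vep$ of a point $x'\in\s_\Q$ with $\chi(\pi(x'))=c$. For distinct $x,y\in X$ we have $|d(x',y')-d(x,y)|\leqslant2\vep<1/m^2$, so \eqref{eq:round} gives $d(\pi(x'),\pi(y'))=d(x,y)$. Hence $\{\pi(x'):x\in X\}$ is a copy of $\s_m$ of color $c$.

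This proves (iv). Since (iv) trivially implies (iii), the proof of Theorem \ref{thm:main} is complete. \qed

\section{Concluding remarks and open problems.}\label{sec:rem}

The implication from (iv) to (i) is the longest step in \cite{LN}. It is contained in Theorem \ref{thm:main}, but it also has a brief direct proof from Lemma \ref{lem:metric}.

\begin{prop}
If $\s_m$ is indivisible, then $\s$ is $\vep$-indivisible for every $\vep>1/m$.
\end{prop}

\begin{proof}
Allow all reals in $[0,1]$ as letters. Lemma \ref{lem:metric} remains true, with $\delta$ now taking values in $[0,1]$, and $W$ is separable by (a). So there is a distance-preserving map $e:W\to\s$. Enumerate $\s_m$ as $x_0,x_1,\dots$ and let $w_n=(d(x_n,x_i))_{i\leqslant n}\in W$. Given $\chi:\s\to k$, assign to $x_n$ the color $\chi(e(w_n))$. Since $\up{d}$ is a metric on $\s_\Q$ with values in $[0,1]_m$, indivisibility gives points $x_{\sigma(y)}$, for $y\in\s_\Q$, all of one color $c$ and such that $d(x_{\sigma(y)},x_{\sigma(y')})=\up{d(y,y')}$. Put
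\[f_i(y)=d(x_{\sigma(y)},x_i),\qquad g_i(y)=\inf_{y'\in\s_\Q}\big(f_i(y')+d(y,y')\big).\]
The inequalities $|f_i(y)-f_i(y')|\leqslant\up{d(y,y')}\leqslant f_i(y)+f_i(y')$ yield
\[f_i-1/m\leqslant g_i\leqslant f_i\quad\text{and}\quad|g_i(y)-g_i(y')|\leqslant d(y,y')\leqslant g_i(y)+g_i(y').\]
The word $z_y=(g_i(y))_{i\leqslant\sigma(y)}$ thus ends with $0$ and satisfies $\|z_y-w_{\sigma(y)}\|\leqslant1/m$. By Lemma \ref{lem:metric}, the points $e(z_y)$ form a copy of $\s_\Q$ in $(\chi^{-1}\{c\})_{1/m}$. Take its closure, as in Section \ref{sub:closure}.
\end{proof}

Proposition \ref{prop:words} resembles Gowers' theorem on $\mathrm{FIN}_k$ \cite{Go}, but it asks for less: the conclusion is approximate, and the color of a word is decided at its first zero. Both features are used in the proof.

Finally, Sauer \cite{Sa} extended (iv) to all countable Urysohn spaces with a finite set of distances. Our argument uses the fact that $[0,1]_m$ is an arithmetic progression, which leaves the following.

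\medskip

\textbf{Question.} Does Sauer's theorem have a comparably short proof by words?

\begin{thebibliography}{BRHK}

\bibitem[BRHK]{BRHK} T. Bice, N. de Rancourt, J. Hubi\v{c}ka and M. Kone\v{c}n\'y, \emph{Oscillation stability by the Carlson--Simpson theorem}, arXiv:2501.18552.

\bibitem[CS]{CS} T. J. Carlson and S. G. Simpson, \emph{A dual form of Ramsey's theorem}, Adv. Math. 53 (1984), 265--290.

\bibitem[DLPS]{DLPS} C. Delhomm\'e, C. Laflamme, M. Pouzet and N. Sauer, \emph{Divisibility of countable metric spaces}, European J. Combin. 28 (2007), 1746--1769.

\bibitem[Go]{Go} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. 13 (1992), 141--151.

\bibitem[Hu]{Hu} J. Hubi\v{c}ka, \emph{Big Ramsey degrees using parameter spaces}, Adv. Math. 478 (2025).

\bibitem[KPT]{KPT} A. S. Kechris, V. G. Pestov and S. Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

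\bibitem[LN]{LN} J. Lopez-Abad and L. Nguyen Van Th\'e, \emph{The oscillation stability problem for the Urysohn sphere: A combinatorial approach}, Topology Appl. 155 (2008), 1516--1530. Numbering follows arXiv:0706.1326.

\bibitem[N]{N} L. Nguyen Van Th\'e, \emph{Structural Ramsey theory of metric spaces and topological dynamics of isometry groups}, Mem. Amer. Math. Soc. 206 (2010), no. 968.

\bibitem[NS]{NS} L. Nguyen Van Th\'e and N. W. Sauer, \emph{The Urysohn sphere is oscillation stable}, Geom. Funct. Anal. 19 (2009), 536--557. Numbering follows arXiv:0710.2884.

\bibitem[OS]{OS} E. Odell and T. Schlumprecht, \emph{The distortion problem}, Acta Math. 173 (1994), 259--281.

\bibitem[Sa]{Sa} N. W. Sauer, \emph{Vertex partitions of metric spaces with finite distance sets}, Discrete Math. 312 (2012), 119--128.

\end{thebibliography}

\end{document}
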